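\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Pic{\operatorname{Pic}}
\def\Alb{\operatorname{Alb}}
\def\Gal{\operatorname{Gal}}

\begin{document}

\title[Two-forms and extensions of elliptic surfaces]{On two-forms and extensions of elliptic surfaces of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lopez, Mu\~noz and Sierra on elliptic surfaces of Picard number two that are hyperplane sections of locally complete intersection threefolds. An elementary observation on holomorphic two-forms takes the place of adjunction theory. The auxiliary hypotheses of the original statement are not needed, and three of its nine numerical cases turn out never to occur. The resulting list is sharp.
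\end{abstract}

\maketitle

\section{Introduction}

A threefold fibered over a curve in anticanonically embedded Del Pezzo surfaces has elliptic surfaces as hyperplane sections. One expects a converse: if an elliptic surface is a hyperplane section of a threefold, then its fibration should usually come from a Del Pezzo fibration, and this leaves very few choices for the embedding. For smooth threefolds the question was studied by Ionescu \cite{io} and D'Souza \cite{ds} (see also \cite{lm}, and the surveys \cite{bi, lo}). Lopez, Mu\~noz and Sierra \cite{lms} treated singular threefolds when the surface has Picard number two. The purpose of this note is to reprove their main theorem by classical means.

We work over $\CC$, and varieties are reduced and irreducible. We write $\equiv$ for numerical equivalence and $N^1$ for the Picard group modulo $\equiv$.

\begin{defn}
An {\bf l.c.i.\ extension} of a smooth surface $S \subset \PP^N$ is a locally complete intersection threefold $X \subset \PP^{N+1}$, not a cone over $S$, whose scheme-theoretic intersection with the hyperplane $\PP^N$ is $S$. An {\bf elliptic fibration} on $S$ is a morphism $\pi : S \to B$ onto a smooth curve, with general fiber smooth, connected and of genus one.
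\end{defn}

\begin{bthm}
\label{main}
Let $\pi : S \to B$ be an elliptic fibration, with general fiber $f$, on a smooth surface $S \subset \PP^N$. Assume that $N^1(S) = \ZZ[C] \oplus \ZZ[f]$ with $C.f \geq 1$, and write the hyperplane class as $H_S \equiv aC + bf$. Assume also that $g(B) > 0$ or $\kappa(S) = 1$. If $S$ has an l.c.i.\ extension, then
\[ (a, C.f) \in \{ (1,3),\ (1,4),\ (1,5),\ (1,6),\ (2,4),\ (3,3) \}. \]
\end{bthm}

This contains \cite[Thm.~1]{lms}, where the extension $X$ is subject to one of three hypotheses: (i) $g(B) > 0$ and $X$ has rational singularities; (ii) $\kappa(S) = 1$, $B \cong \PP^1$ and $X$ is $\QQ$-factorial and terminal; (iii) $\kappa(S) = 1$ and certain groups $H^1(S, K_S + H_S - \sum f_i)$ vanish. The conclusion there also allows $(1,7)$, $(1,8)$ and $(1,9)$, unless $X$ is locally factorial. All six pairs in Theorem \ref{main} occur, with $X$ smooth, by \cite[Exa.~6.1--6.6]{lms}.

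In particular we recover the result on Weierstrass fibrations in \cite[Cor.~1(i)]{lms}.

\begin{bcor}
\label{weier}
Let $S \subset \PP^N$ be a smooth surface with $\rho(S) = 2$ and with an elliptic fibration $S \to B$ that has a section. If $g(B) > 0$ or $\kappa(S) = 1$, then $S$ has no l.c.i.\ extension.
\end{bcor}

The main difficulty is to extend $\pi$ to $X$ when $B \cong \PP^1$. In \cite{lms} this is done in case (ii) through the classification of polarized threefolds with large nefvalue and the base-point free theorem, and in case (iii) through a separate cohomological induction. We simply lift the canonical system of $S$, which defines $\pi$. By Hodge symmetry the only obstruction is a holomorphic two-form on the smooth locus of $X$ that is nonzero on $S$. We show in Proposition \ref{forms} that the kernel of such a form would always point towards one fixed point of $\PP^{N+1}$, making $X$ a cone. No adjunction theory or minimal model theory is involved.

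Several ingredients come from earlier work. The use of the Albanese map when $g(B) > 0$ goes back to Sommese (see \cite[Thm.~5.2.3]{bs}). Producing a cone from a twisted vector field is in the spirit of Mori--Sumihiro \cite{ms}, Wahl \cite{w} and the theorem of Zak and L'vovsky (see \cite{lo}). Once $\pi$ is extended we study the fibers as in \cite[3.5.2]{mor} and \cite[Thm.~4.8]{lms}, with one change: divisors on the generic fiber are restricted to $S$ instead of being extended to $X$. This is why factoriality plays no role.

\section{Background material}

Besides resolution of singularities, Hodge symmetry and Kodaira vanishing on a smooth surface, we will use the following standard facts.

\begin{thm}[Lefschetz; {\cite[\S\S 2.2--2.3, in particular Cor.~2.3.4]{bs}}]
\label{lef}
Let $S$ be a smooth ample divisor on a projective l.c.i.\ threefold $X$. The restriction $\Pic X \to \Pic S$ is injective, has torsion free cokernel, and induces an isomorphism $\Pic^0 X \cong \Pic^0 S$.
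\end{thm}

A numerically trivial line bundle on $S$ has a positive multiple in $\Pic^0 S$. Hence $N^1(X) \to N^1(S)$ is also injective with torsion free cokernel.

\begin{thm}[{\cite[Thm.~9.5.4 and Rmk.~9.5.25]{kl}}]
\label{alb}
If $Z$ is a normal projective variety with a base point, then $\Pic^0 Z$ is an abelian variety. The Poincar\'e bundle defines a morphism from $Z$ to the dual abelian variety $\Alb Z := (\Pic^0 Z)^{\vee}$, functorial in $Z$. For a smooth curve it is the Abel--Jacobi map.
\end{thm}

\begin{thm}[{\cite[Ch.~IV]{ma}}]
\label{dp}
Let $G$ be a smooth connected projective surface with $-K_G$ ample, over an algebraically closed field. Then $\Pic G = N^1(G)$. Let $d = K_G^2$ and let $r$ be the largest integer dividing $K_G$ in $\Pic G$. One of the following holds:
\begin{itemize}
\item[(i)] $G \cong \PP^2$ and $(d, r) = (9, 3)$;
\item[(ii)] $G \cong \PP^1 \times \PP^1$ and $(d, r) = (8, 2)$;
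\item[(iii)] $G$ is the blow-up of $\PP^2$ at $9 - d \geq 1$ points and $r = 1$. It has exactly one $(-1)$-curve if $d = 8$, and exactly three if $d = 7$.
\end{itemize}
\end{thm}

\begin{prop}
\label{tsen}
Let $k$ be the function field of a complex curve, and let $W$ be a smooth projective geometrically connected $k$-variety. Every $\Gal(\overline{k}/k)$-invariant class in $\Pic W_{\overline{k}}$ comes from $\Pic W$.
\end{prop}

Indeed the Hochschild--Serre spectral sequence puts the obstruction in the Brauer group of $k$, which is zero by Tsen's theorem.

\section{Elliptic fibrations of rank two}

From now on $S \subset \PP^N$, $\pi$, $C$, $f$, $a$ and $b$ are as in Theorem \ref{main}. We set $d = H_S.f = a\,C.f$. Since $f$ has genus one we have $d \geq 3$, and so $a \geq 1$.

\begin{lemma}
\label{fibers}
All fibers of $\pi$ are reduced and irreducible, and $K_S \cong \pi^* M$ for some $M \in \Pic B$.
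\end{lemma}

\begin{proof}
Let $\gamma \equiv uC + vf$ be a reduced irreducible component of a fiber. From $\gamma.f = 0$ we get $u = 0$. Thus the degree of $\gamma$ is a positive multiple of $d$, and $\gamma$ is the whole fiber. As $K_S$ is trivial on the generic fiber, it is linearly equivalent to an integral combination of components of fibers, that is, of fibers.
\end{proof}

\begin{lemma}
\label{van}
For every fiber $\gamma$ of $\pi$ we have:
\begin{itemize}
\item[(i)] $H^0(\gamma, T_S(-1)_{|\gamma}) = 0$;
\item[(ii)] $H^0(\gamma, T_{\PP^N}(-m)_{|\gamma}) = 0$ for all $m \geq 2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be a section of $T_S(-1)_{|\gamma}$. Its image in $N_{\gamma/S}(-1) \cong \O_\gamma(-1)$ is zero, so $w$ is locally a derivation of $\O_\gamma$. In characteristic zero, derivations of a noetherian domain extend to its normalization \cite{se}. Hence $w$ lifts to a section of $T_{\widetilde\gamma}(-1)$ on the normalization $\widetilde\gamma$. This line bundle has degree at most $2 - d < 0$. Therefore $w = 0$, proving (i).

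For (ii), multiplying by a power of a general linear form, we may assume $m = 2$. View $\PP^N$ as the space of lines in a vector space $V$. By the Euler sequence, $T_{\PP^N}(-2)$ is the subbundle of $\Lambda^2 V \otimes \O_{\PP^N}$ with fiber $x \wedge V$ at the point $[x]$. A nonzero section over $\gamma$ is thus a constant bivector $\omega \neq 0$ lying in $x \wedge V$ for all $[x] \in \gamma$. Then $\omega$ is decomposable and $\gamma$ lies in the corresponding line of $\PP^N$, contrary to $d \geq 3$.
\end{proof}

For smooth $\gamma$, part (ii) is dual to the surjectivity of the multiplication maps used in the proof of \cite[Cor.~4.2]{lms}.

\section{Extending the fibration}

Let $X \subset \PP^{N+1}$ be an l.c.i.\ extension of $S$, let $L = \O_X(1)$, and let $x_0$ be an equation of the hyperplane $\PP^N$. The smooth locus $U$ of $X$ contains the smooth Cartier divisor $S$. As $S$ is ample, $X \setminus U$ is finite. Being l.c.i., $X$ is then normal, $K_X$ is Cartier, and $K_S \cong (K_X + L)_{|S}$.

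Here is the key step.

\begin{prop}
\label{forms}
The restriction map $H^0(U, \Omega^2_U) \to H^0(S, K_S)$ is zero.
\end{prop}

\begin{proof}
Suppose that a two-form $\sigma$ restricts to $s \neq 0$. We regard $\sigma$ as a section of $T_U \otimes K_U \cong \Omega^2_U$. Set $\T = T_U(-1)_{|S}$ and consider the twisted normal sequence
\begin{equation}
\label{normal}
0 \longrightarrow T_S(-1) \longrightarrow \T \longrightarrow \O_S \longrightarrow 0.
\end{equation}
The values of $\sigma$ along $S$ form a section $\sigma_S$ of $\T \otimes K_S$, whose image in $K_S$ is $s$.

We first divide $\sigma_S$ by $s$. Let $A \in \Pic B$. If the image in $\pi^* A$ of a section of $\T \otimes \pi^* A$ vanishes on a fiber $\gamma$, then the section itself vanishes on $\gamma$, by \eqref{normal} and Lemma \ref{van}(i). So it can be divided by the equation of $\gamma$. By Lemma \ref{fibers} the divisor of $s$ is a sum of fibers. Removing them one at a time, we obtain
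\[ \sigma_S = s\,v, \]
where $v \in H^0(S, \T)$ maps to $1 \in H^0(S, \O_S)$.

Next we find a point. Since $H^1(\O_S(-1)) = 0$ by Kodaira vanishing, the Euler sequence
\[ 0 \longrightarrow \O_S(-1) \longrightarrow \CC^{N+2} \otimes \O_S \longrightarrow T_{\PP^{N+1}}(-1)_{|S} \longrightarrow 0 \]
shows that $v$ comes from a constant vector. Let $P \in \PP^{N+1}$ be the corresponding point. We have $P \notin \PP^N$, because $v$ is transverse to $\PP^N$. The projection $p : \PP^{N+1} \setminus \{P\} \to \PP^N$ from $P$ is the identity on $S$, and $dp(v) = 0$. Hence the section
\[ \tau := dp(\sigma) \in H^0(U \setminus \{P\},\ p^* T_{\PP^N} \otimes K_X) \]
vanishes along $S$.

Finally, $X$ is not the cone over $S$ with vertex $P$, so $p$ is generically finite on $X$. Its differential is therefore injective at a general point of $X$, and $\tau \neq 0$. Let $m \geq 1$ be the order of vanishing of $\tau$ along $S$. Then $\tau / x_0^m$ restricts on $S$ to a nonzero section of $T_{\PP^N}(-m-1)_{|S} \otimes K_S$. This section is nonzero on a general fiber, where $K_S$ is trivial. This contradicts Lemma \ref{van}(ii).
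\end{proof}

\begin{thm}
\label{ext}
The fibration $\pi$ extends to a morphism $\overline\pi : X \to B$ with connected fibers.
\end{thm}

\begin{proof}
We first construct a morphism $q : X \to Z$ to a projective variety such that $q_{|S} = j \circ \pi$, with $j : B \to Z$ nonconstant.

Suppose that $g(B) > 0$. By Theorems \ref{lef} and \ref{alb} we can take for $q$ the composition
\[ X \longrightarrow \Alb X \cong \Alb S \longrightarrow \Alb B. \]

Suppose that $B \cong \PP^1$, so that $\kappa(S) = 1$. By Lemma \ref{fibers} we have $K_S \cong \pi^* \O_{\PP^1}(e)$, necessarily with $e \geq 1$. Choose $s_0, s_1 \in H^0(K_S)$ without common zeros. Let $Y \to X$ be a projective resolution that is an isomorphism over $U$, and view $S$ as a divisor in $Y$. By Proposition \ref{forms} the map $H^0(\Omega^2_Y) \to H^0(K_S)$ is zero. So is its complex conjugate $H^2(\O_Y) \to H^2(\O_S)$, and so is the Serre dual of the latter, which is the second map in the exact sequence
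\[ H^0(K_Y + S) \longrightarrow H^0(K_S) \longrightarrow H^1(K_Y). \]
Thus $s_0$ and $s_1$ lift to sections of $K_X + L$ over $U$, and hence over $X$ by normality. If the two lifts had a common zero, they would both vanish on a curve, and this curve would meet $S$. They therefore define the required morphism $q : X \to \PP^1$.

In either case let $\Theta$ be very ample on $Z$. Then $(q^* \Theta)^2.S = 0$, and since $S$ is ample, $q(X)$ is a curve. Let $\overline\pi : X \to B'$ be the Stein factorization of $q$. We have $\overline\pi_{|S} = j' \circ \pi$ for a finite morphism of smooth curves $j' : B \to B'$. A general fiber $F$ of $\overline\pi$ is a smooth connected surface, so its hyperplane section $F \cap S$ is connected. But $F \cap S$ consists of $\deg j'$ distinct fibers of $\pi$. Hence $j'$ is an isomorphism.
\end{proof}

It remains to read the numerical invariants off the generic fiber.

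\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a general fiber of $\overline\pi$. By Theorem \ref{lef} the map $N^1(X) \to N^1(S)$ is injective with torsion free cokernel. Its image contains the independent classes $H_S$ and $f$, so it is an isomorphism. Choose $E \in \Pic X$ with $E_{|S} \equiv C$, and write $K_S \equiv ef$ by Lemma \ref{fibers}. Then
\[ L \equiv aE + bF, \qquad K_X + L \equiv eF. \]
Let $k = \CC(B)$, let $S_k \subset X_k$ be the generic fibers of $\pi$ and $\overline\pi$, and let $G = X_{\overline{k}}$ be the geometric generic fiber. It is a smooth connected surface, because $X \setminus U$ is finite and $\overline\pi$ has connected fibers. The relations above give
\[ -K_G \equiv L_{|G} \equiv aE_{|G}. \]
So Theorem \ref{dp} applies to $G$, with $K_G^2 = H_S.f = d$ and with $a$ dividing $r$. We claim that
\begin{equation}
\label{div}
C.f \ \mbox{ divides } \ {-K_G}.D \ \mbox{ for every Galois invariant } D \in \Pic G.
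\end{equation}
Indeed $D$ comes from a line bundle on $X_k$ by Proposition \ref{tsen}. Its restriction to the hyperplane section $S_k$ is represented by a divisor of degree $-K_G.D$. The closure $\Delta$ of this divisor in $S$ satisfies $\Delta.f = -K_G.D$, and $\Delta.f$ is a multiple of $C.f$ since $C$ and $f$ generate $N^1(S)$.

The class $-K_G/r$ is Galois invariant, as $\Pic G$ is torsion free. By \eqref{div}, $C.f$ divides $d/r = a\,C.f/r$, that is, $r$ divides $a$. Therefore
\[ (a, C.f) = (r, d/r). \]
Cases (i) and (ii) of Theorem \ref{dp} give $(3,3)$ and $(2,4)$. Case (iii) gives $(1,d)$ with $3 \leq d \leq 8$. In that case we apply \eqref{div} to the sum of all the $(-1)$-curves of $G$, and find that $d$ divides their number. This excludes $d = 7$ and $d = 8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weier}]
Let $C$ be the section and $f$ a general fiber. Since $C.f = 1$ and $f^2 = 0$, they span a unimodular sublattice of rank two of $N^1(S)$, which must be all of $N^1(S)$. No pair in Theorem \ref{main} has $C.f = 1$.
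\end{proof}

\end{document}
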